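\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[left=25mm,right=25mm,top=25mm,bottom=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\PM}{\mathsf{pm}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\lp}{\textup{\texttt{(}}}
\newcommand{\rp}{\textup{\texttt{)}}}
\newcommand{\lb}{\textup{\texttt{[}}}
\newcommand{\rb}{\textup{\texttt{]}}}

\title{A Short Proof of the $3.093^n$ Lower Bound\\
for Non-Crossing Perfect Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Asinowski and Rote showed that the \emph{double $8$-chain with corners} on $n$ points has $\Omega((\nu-\eps)^n)$ and $O(\nu^n)$ non-crossing perfect matchings, where $\nu\approx3.0930$. We give a short elementary proof, which also removes the~$\eps$. Matchings are written as words of parentheses, brackets and dots. If parentheses are allowed to stay unpaired, the words are counted exactly by a $2\times2$ matrix, and the pigeonhole principle shows that this relaxation changes the count by only a polynomial factor. The argument determines the growth rate of all double $r$-chains, with or without corners, and of the double zigzag chain. No computer is needed.
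\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

\paragraph{Background.}
Consider $n$ points in the plane, no three on a line. By a \emph{perfect matching} we always mean a set of pairwise disjoint segments whose endpoints are exactly these points. How many perfect matchings can there be? Sharir and Welzl~\cite{sw} proved an upper bound of $O(10.05^n)$. Garc\'ia, Noy, and Tejel~\cite{gnt} showed that the \emph{double chain} has $3^n$ of them, up to a polynomial factor.

Asinowski and Rote~\cite{ar} did better by replacing each half of the double chain with a sequence of flat arcs. Sets of this kind had been used earlier to obtain many triangulations~\cite{aich,dum}; we define them in Section~\ref{sec:chains}. Of the following three bounds, the last is the main result of~\cite{ar}, and to our knowledge it is still the record.

\begin{theorem}[{\cite[Theorems 2--4]{ar}}]\label{thm:ar}
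The following sets of $n$ points have the stated numbers of perfect matchings.
\begin{enumerate}
\item The double zigzag chain: $\Theta^*(\lambda^n)$, where $\lambda=\sqrt{(9+\sqrt{93})/2}\approx3.0532$.
\item The double $11$-chain without corners: $\Theta^*(\kappa^n)$, where $\kappa=\sqrt[11]{240054}\approx3.0840$.
\item The double $8$-chain with corners: $O(\nu^n)$, and $\Omega((\nu-\eps)^n)$ for every $\eps>0$, where
\[
\nu=\sqrt[8]{\bigl(8389+3\sqrt{7771737}\,\bigr)\big/2}\approx3.0930 .
\]
\end{enumerate}
\end{theorem}

In~\cite{ar}, part~1 comes from singularity analysis of an algebraic generating function of degree four, and part~2 from a theorem of Banderier and Flajolet~\cite{bf} on lattice paths. Part~3 is the hardest. A distinction of six cases gives a coupled recursion for two infinite vectors, indexed by the number of unfinished edges. Its coefficients are summed by computer and checked to have zero drift, and the growth rate is then obtained from approximate eigenvectors built out of truncated quadratic functions. Later work offers general tools for related problems, such as production matrices~\cite{hps} and the vectorial kernel method~\cite{abbg}, but we know of no simpler proof of part~3.

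\paragraph{Our results.}
We prove all of Theorem~\ref{thm:ar} by one argument. For $m\ge0$, let
\begin{equation}\label{eq:lambda}
\lambda_m=\sum_{j=0}^m(m-j+1)\binom mj\binom j{\lfloor j/2\rfloor}.
\end{equation}

\begin{theorem}\label{thm:corners}
Fix $r\ge1$, and let $\tau_r$ be the larger root of
\begin{equation}\label{eq:char}
t^2-(2\lambda_r-3\lambda_{r-1})\,t+(\lambda_r^2-\lambda_{r-1}\lambda_{r+1}).
\end{equation}
The double $r$-chain with corners on $n$ points has $\Omega(\tau_r^{n/r}/n^{12})$ and $O(\tau_r^{n/r})$ perfect matchings. For $r=8$, these bounds are $\Omega(\nu^n/n^{12})$ and $O(\nu^n)$.
\end{theorem}

\begin{theorem}\label{thm:others}
For fixed $r\ge1$, the double $r$-chain without corners on $n$ points has $\Theta^*(\lambda_r^{n/r})$ perfect matchings, and the double zigzag chain has $\Theta^*(\tau_2^{n/2})$. Moreover, $\lambda_{11}=240054$ and $\tau_2=(9+\sqrt{93})/2$.
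\end{theorem}

The idea is not to keep track of the number of unfinished edges at all. In Section~\ref{sec:words} we encode perfect matchings by words. All conditions on these words are local, except that the parentheses must be balanced. We simply drop this condition. Theorem~\ref{thm:sandwich} shows that little is lost: by turning unpaired parentheses around, four unbalanced words can be assembled into one perfect matching. The remaining local conditions lead to a recursion for two numbers (Section~\ref{sec:count}).

Several ingredients are borrowed. The point sets, the numbers $\lambda_m$ and the bijection in Lemma~\ref{lem:arc} come from~\cite{ar}. Our dots and unpaired parentheses play the roles of the free points and ``runners'' of that paper, and Proposition~\ref{prop:code} is a version of its reduction to down-free matchings. Treating the edges above and below a chain separately is common practice; see in particular~\cite{hps,rw}. Turning unpaired parentheses around is the device of Greene and Kleitman~\cite{gk} for symmetric chain decompositions. Gluing parts that agree in a few parameters is familiar from self-avoiding polygons~\cite[Section~3.2]{ms}. What is new here is the relaxation to unbalanced words, together with their exact count. No result from these sources is assumed in the proofs.

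\paragraph{Notation.}
We write $\PM(S)$ for the number of perfect matchings of $S$, and $\ell(p,q)$ for the line through $p$ and $q$. The symbol $\Theta^*$ suppresses factors polynomial in $n$. Implied constants may depend on $r$. Two pairs in a linearly ordered set \emph{alternate} if they have the form $\{a,c\}$ and $\{b,d\}$ with $a<b<c<d$.

\section{Arc chains and double arc chains}\label{sec:chains}

\subsection{The point sets}

One definition covers all the sets that we need.

\begin{definition}
An \emph{arc chain} is a set of points with distinct $x$-coordinates and no three on a line, ordered from left to right, together with a family of subsets of consecutive points, called \emph{arcs}, such that for any three points $p<p'<p''$,
\begin{equation}\label{eq:arc}
p'\text{ lies above the segment }pp''\iff p\text{ and }p''\text{ lie in a common arc.}
\end{equation}
A pair of points, or the edge joining them, is \emph{short} if it lies in an arc, and \emph{long} otherwise.
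\end{definition}

Thus a short edge passes below all points between its ends, and a long edge passes above them. Two arc chains have the same \emph{type} if an order-preserving bijection maps short pairs to short pairs and long pairs to long pairs. A \emph{piece} of an arc chain is a set of consecutive points. It is again an arc chain, with the arcs restricted to it.

The \emph{$r$-chain with corners} $\CH(r,k)$ has $rk+1$ points and $k$ arcs of $r+1$ points each, where the last point of an arc is the first point of the next. The endpoints of the arcs are the \emph{corners}. To realize it, put $k+1$ corners on the parabola $y=x^2$, place $r-1$ points on each segment between consecutive corners, and bend these segments very slightly upwards. The \emph{$r$-chain without corners} $\CH^*(r,k)$ consists of $k$ disjoint arcs of $r$ points each; it arises when the corners of $\CH(r+1,k)$ are deleted. A \emph{zigzag chain} has the type of some $\CH(2,k)$ with none, one or both of its two end points deleted. This includes both the even and the odd zigzag chains of~\cite{ar}.

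A \emph{double arc chain} $P\cup Q$ consists of an arc chain $P$ and an upside-down arc chain $Q$ with equally many points, where $P$ is \emph{high above} $Q$. This means that $P$ lies above every line through two points of $Q$, and $Q$ lies below every line through two points of $P$. It can always be arranged by moving $P$ upwards. Arcs, pieces and types of $Q$ are those of its mirror image in a horizontal line. In a double $r$-chain both halves are $r$-chains of the same type, and in a double zigzag chain both are zigzag chains. An edge with one end in each half is a \emph{$PQ$-edge}.

\subsection{Crossings}

The next lemma contains all the geometry that we use. By symmetry, it also holds with $P$ and $Q$ exchanged.

\begin{lemma}\label{lem:cross}
For edges with distinct endpoints in a double arc chain $P\cup Q$, the following hold.
\begin{enumerate}
\item Two edges within $P$ cross if and only if they alternate and are both short or both long.
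\item A $PQ$-edge $pq$ crosses an edge $e$ within $P$ if and only if $e$ is short and $p$ comes between the ends of $e$.
\item Two $PQ$-edges $pq$ and $p'q'$ with $p<p'$ cross if and only if $q>q'$.
\item An edge within $P$ never crosses an edge within $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Edges with disjoint $x$-ranges do not cross. If the ranges are nested, then by~\eqref{eq:arc} both ends of the inner edge lie on the same side of the outer edge. Now let $e=ac$ and $e'=bd$ with $a<b<c<d$. At the $x$-coordinate of $b$, the edge $e'$ is the higher one exactly if $e$ is short. At the $x$-coordinate of $c$, the edge $e$ is the higher one exactly if $e'$ is short. So the vertical order changes if and only if both are short or both are long.

2 and 3. Two segments cross if and only if the line through each separates the ends of the other. Since $P$ is high above $Q$, the line directed from $q\in Q$ to $p\in P$ has on its left the points of $P$ before $p$ and the points of $Q$ before $q$, and on its right all later points. This gives part~3. It also shows that $\ell(p,q)$ separates the ends of $e$ exactly if $p$ comes between them. In that case, as $q$ is below the line through $e$, this line separates $p$ from $q$ exactly if $p$ lies above $e$, that is, if $e$ is short.

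4. All of $Q$ lies below the line through an edge within $P$.
\end{proof}

\section{Admissible words and perfect matchings}\label{sec:words}

\subsection{Encoding a matching}

A \emph{word} on an arc chain assigns to each point one of five symbols: a \emph{parenthesis} $\lp$ or $\rp$, a \emph{bracket} $\lb$ or $\rb$, or a \emph{dot} $\bullet$. The symbols $\lp$ and $\lb$ are \emph{opening}, and $\rp$ and $\rb$ are \emph{closing}.

Parentheses are paired as usual, ignoring all other symbols: from left to right, each $\rp$ is paired with the nearest earlier $\lp$ that is still unpaired, if there is one. A string of parentheses is \emph{balanced} if all of them get paired. Balanced strings correspond bijectively to partitions into non-alternating pairs. An arbitrary string of parentheses has a unique factorization
\begin{equation}\label{eq:factor}
B_0\;\rp\;B_1\;\rp\;\cdots\;\rp\;B_a\;\lp\;B_{a+1}\;\lp\;\cdots\;\lp\;B_{a+b}
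\end{equation}
with balanced, possibly empty, strings $B_i$. The $a$ closing and $b$ opening parentheses on display are the unpaired ones. Brackets are paired in the same way, independently of the parentheses.

\begin{definition}
A word is \emph{admissible} if it satisfies two conditions:
\begin{itemize}
\item[(S)] All brackets are paired, and each pair of brackets is short and encloses no dot.
\item[(L)] Each pair of parentheses is long.
\end{itemize}
It is \emph{complete} if, in addition, all parentheses are paired. The number of admissible words on an arc chain $X$, complete or not, is denoted by $\w(X)$. It depends only on the type of $X$.
\end{definition}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=1.3cm,y=0.85cm]
\draw[gray,dotted] (0,3)--(1,2.45)--(2,1.45)--(3,0)--(4,1.45)--(5,2.45)--(6,3);
\draw[thick] (0,3)--(2,1.45);
\draw[thick] (4,1.45)--(6,3);
\draw[thick] (1,2.45)--(5,2.45);
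\draw[thick,->] (3,0)--(3,-0.8) node[right] {\small to $Q$};
\foreach \x/\y in {0/3,1/2.45,2/1.45,3/0,4/1.45,5/2.45,6/3}
  {\fill (\x,\y) circle (1.8pt);}
\node at (0,3.7) {\lb};
\node at (1,3.7) {\lp};
\node at (2,3.7) {\rb};
\node at (3,3.7) {$\bullet$};
\node at (4,3.7) {\lb};
\node at (5,3.7) {\rp};
\node at (6,3.7) {\rb};
\end{tikzpicture}
\caption{A complete word on $\CH(3,2)$ and the edges that it encodes.}
\label{fig:word}
\end{figure}

\begin{proposition}\label{prop:code}
The perfect matchings of a double arc chain $P\cup Q$ are in bijection with the pairs of complete words, one on $P$ and one on $Q$, that have equally many dots.
\end{proposition}

\begin{proof}
Given a perfect matching, mark the ends of each short edge with $\lb$ and $\rb$, the ends of each long edge with $\lp$ and $\rp$, and the ends of each $PQ$-edge with dots; see Figure~\ref{fig:word}. By Lemma~\ref{lem:cross}.1, the short edges are exactly the pairs of brackets, and the long edges are exactly the pairs of parentheses. By Lemma~\ref{lem:cross}.2, no pair of brackets encloses a dot. Hence both words are complete. By Lemma~\ref{lem:cross}.3, the $i$th dot of $P$ is joined to the $i$th dot of $Q$, so the words determine the matching.

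Conversely, given two complete words with equally many dots, join all paired symbols, and join the dots of $P$ to those of $Q$ in order. Brackets give short edges and parentheses give long edges, so Lemma~\ref{lem:cross} shows that no two edges cross.
\end{proof}

\subsection{Balancing the parentheses}

We now show that it suffices to count admissible words.

\begin{theorem}\label{thm:sandwich}
Let $P\cup Q$ be a double arc chain, and let $X$ be an arc chain with $m$ points. Suppose that each of $P$ and $Q$ contains two disjoint pieces of the type of $X$ such that no arc meets both pieces. Then
\[
\left(\frac{\w(X)}{(m+1)^3}\right)^{4}\le\PM(P\cup Q)\le\w(P)\,\w(Q).
\]
\end{theorem}

\begin{proof}
The upper bound is immediate from Proposition~\ref{prop:code}.

For the lower bound, classify the admissible words on $X$ by the number $a$ of unpaired closing parentheses, the number $b$ of unpaired opening parentheses, and the number $f$ of dots. Some class $W$ contains at least $\w(X)/(m+1)^3$ words. For $u\in W$, let $u^+$ arise from $u$ by turning all unpaired parentheses into $\lp$, and let $u^-$ arise by turning them all into $\rp$. By~\eqref{eq:factor}, this changes no pair, so $u^+$ and $u^-$ are admissible. Since $a$ is fixed, either of them determines $u$.

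Take any $u_1,u_2,u_3,u_4\in W$. Write $u_1^+$ and $u_2^-$ on the left and right piece of $P$, write $u_3^+$ and $u_4^-$ on the left and right piece of $Q$, and put dots on all other points:
\[
P:\quad \bullet\cdots\bullet\;u_1^+\;\bullet\cdots\bullet\;u_2^-\;\bullet\cdots\bullet
\qquad\qquad
Q:\quad \bullet\cdots\bullet\;u_3^+\;\bullet\cdots\bullet\;u_4^-\;\bullet\cdots\bullet
\]
In each half, the old pairs remain, and the $a+b$ unpaired parentheses of the left piece become paired with the $a+b$ unpaired parentheses of the right piece. The new pairs are long, because no arc meets both pieces. So both words are complete, and each has $|P|-2m+2f$ dots. By Proposition~\ref{prop:code}, we obtain $|W|^4$ different perfect matchings.
\end{proof}

\section{Counting admissible words}\label{sec:count}

For counting, we put condition (L) into a local form:
\begin{itemize}
\item[(L$'$)] No arc contains a $\lp$ somewhere to the left of a $\rp$.
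\end{itemize}
Clearly (L$'$) implies (L). If (L$'$) fails, then some arc contains a $\lp$ followed by a $\rp$ with no parenthesis in between. These two form a short pair, so (L) fails as well.

\subsection{Single arcs and $r$-chains without corners}

\begin{lemma}\label{lem:arc}
A single arc with $m$ points has $\lambda_m$ admissible words. Consequently, $\w(\CH^*(r,k))=\lambda_r^k$.
\end{lemma}

\begin{proof}
Choose the $j$ positions that carry brackets or dots. By (L$'$), the other positions read $\rp\cdots\rp\,\lp\cdots\lp$, which leaves $m-j+1$ possibilities. The $j$ chosen positions carry balanced strings of brackets separated by dots. If there are $f$ dots, replace the first $\lfloor f/2\rfloor$ of them by $\rb$ and the others by $\lb$. By~\eqref{eq:factor}, applied to brackets, this is a bijection onto the strings of $j$ brackets of which $\lfloor j/2\rfloor$ are closing; its inverse turns the unpaired brackets into dots. Summing over $j$ gives~\eqref{eq:lambda}.

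In $\CH^*(r,k)$ the arcs are disjoint, so (S) and (L$'$) constrain each arc separately.
\end{proof}

\subsection{$r$-chains with corners}

We first look at the ends of a word. Let $X^-$ denote $X$ without its last point. An admissible word cannot end with $\lb$. Appending $\lp$ or $\bullet$ to a word has no effect on (S) or (L$'$). Hence, among the admissible words on $X$,
\begin{equation}\label{eq:end}
\w(X^-)\text{ end with a dot, and }\w(X)-2\w(X^-)\text{ end with a closing symbol.}
\end{equation}
Likewise, an admissible word cannot begin with $\rb$, and a leading $\rp$ has no effect. So an arc with $m\ge1$ points has
\[
\mu_m=\lambda_m-\lambda_{m-1}
\]
admissible words that do not begin with a closing symbol.

\begin{proposition}\label{prop:corners}
For fixed $r\ge1$, we have $\w(\CH(r,k))=\Theta(\tau_r^k)$.
\end{proposition}

\begin{proof}
Let $c_k$ and $d_k$ count the admissible words on $\CH(r,k)$ that end with a closing symbol and with a dot, respectively. By~\eqref{eq:end}, $\w(\CH(r,k))=c_k+2d_k$. For $k=0$ there is a single point, and $c_0=d_0=1$.

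Consider a word on $\CH(r,k+1)$, and let $V$ be the first point of the last arc. Cut the word just after $V$ if $V$ carries a closing symbol, and just before $V$ otherwise. Then no arc contains an opening symbol before the cut and a closing symbol after it. Thus neither a short pair of brackets nor a violation of (L$'$) can straddle the cut, and the word is admissible if and only if both parts are.
\begin{enumerate}
\item If $V$ carries a closing symbol, there are $c_k$ choices for the left part. The right part is any admissible word on an arc with $r$ points. By~\eqref{eq:end}, $\lambda_{r-1}$ of these end with a dot, and $\lambda_r-2\lambda_{r-1}$ end with a closing symbol.
\item Otherwise, there are $\w(\CH(r,k)^-)=d_k$ choices for the left part. The right part is any admissible word on an arc with $r+1$ points that does not begin with a closing symbol. By the argument for~\eqref{eq:end}, $\mu_r$ of these end with a dot, and $\mu_{r+1}-2\mu_r$ end with a closing symbol.
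\end{enumerate}
Therefore
\begin{equation}\label{eq:matrix}
\begin{pmatrix}c_{k+1}\\ d_{k+1}\end{pmatrix}
=T_r\begin{pmatrix}c_k\\ d_k\end{pmatrix},
\qquad
T_r=\begin{pmatrix}\lambda_r-2\lambda_{r-1}&\mu_{r+1}-2\mu_r\\ \lambda_{r-1}&\mu_r\end{pmatrix}.
\end{equation}
The trace of $T_r$ is $2\lambda_r-3\lambda_{r-1}$, and its determinant is $\lambda_r\mu_r-\lambda_{r-1}\mu_{r+1}=\lambda_r^2-\lambda_{r-1}\lambda_{r+1}$. So its characteristic polynomial is~\eqref{eq:char}. All entries are positive, since each of them counts, among others, a word $\bullet\cdots\bullet\,\rp$ or $\bullet\cdots\bullet$. Hence the larger eigenvalue $\tau_r$ has a positive eigenvector. The vector $(c_0,d_0)$ lies between two positive multiples of this eigenvector, and so $c_k$ and $d_k$ are $\Theta(\tau_r^k)$.
\end{proof}

\subsection{The growth constants}

\begin{proof}[Proof of Theorem~\ref{thm:corners}]
Let $P$ and $Q$ be of type $\CH(r,k)$, so that $n=2(rk+1)$, and put $j=\lfloor k/2\rfloor-1$. In each half, the first $j$ arcs and the last $j$ arcs form two pieces of type $X=\CH(r,j)$. At least two arcs lie between them, so no arc meets both. Theorem~\ref{thm:sandwich} and Proposition~\ref{prop:corners} give
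\[
\PM(P\cup Q)=\Omega(\tau_r^{4j}/n^{12})\qquad\text{and}\qquad\PM(P\cup Q)=O(\tau_r^{2k}).
\]
Both exponents equal $n/r-O(1)$, which proves the general bounds.

For $r=8$, formula~\eqref{eq:lambda} reads
\begin{align*}
\lambda_7&=8+49+252+525+840+630+280+35=2619,\\
\lambda_8&=9+64+392+1008+2100+2240+1680+560+70=8123,\\
\lambda_9&=10+81+576+1764+4536+6300+6720+3780+1260+126=25153.
\end{align*}
The polynomial~\eqref{eq:char} becomes $t^2-8389\,t+107422$, with discriminant $69945633=9\cdot7771737$. Thus $\tau_8=(8389+3\sqrt{7771737}\,)/2=\nu^8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:others}]
For halves of type $\CH^*(r,k)$, we have $n=2rk$. Apply Theorem~\ref{thm:sandwich} with $X=\CH^*(r,\lfloor k/2\rfloor)$, and use Lemma~\ref{lem:arc}.

A zigzag chain with $n/2$ points has the type of a piece of $\CH(2,k)$ with $k=n/4+O(1)$. Padding with dots shows that it has at most $\w(\CH(2,k))$ admissible words. It also contains two pieces of type $X=\CH(2,\lfloor n/8\rfloor-3)$ with at least two arcs between them. Theorem~\ref{thm:sandwich} and Proposition~\ref{prop:corners} now give $\Theta^*(\tau_2^{n/2})$.

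Finally, \eqref{eq:lambda} yields $\lambda_{11}=240054$ and $(\lambda_1,\lambda_2,\lambda_3)=(3,9,28)$. So $\tau_2$ is the larger root of $t^2-9t-3$, which is $(9+\sqrt{93})/2$.
\end{proof}

Theorems~\ref{thm:corners} and~\ref{thm:others} together contain all three parts of Theorem~\ref{thm:ar}.

\section{Concluding remarks}

For $r=1$, $2$ and $8$, the matrices in~\eqref{eq:matrix} are
\[
T_1=\begin{pmatrix}1&2\\1&2\end{pmatrix},\qquad
T_2=\begin{pmatrix}3&7\\3&6\end{pmatrix},\qquad
T_8=\begin{pmatrix}2885&6022\\2619&5504\end{pmatrix}.
\]
The first has $\tau_1=3$ and recovers the growth rate of the double chain~\cite{gnt}. All three are the transposes of the ``condensed coefficient matrices'' of~\cite{ar}. There they arise as coefficient sums of infinite band matrices, whereas here they count words exactly. The zero-drift condition, which~\cite{ar} establishes for $r=8$ and conjectures for all $r$, is not needed in our argument. Its place is taken by the freedom to turn unpaired parentheses around.

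We have not tried to optimize the factor $n^{-12}$. For zigzag chains and for chains without corners, the analytic proofs in~\cite{ar} yield finer information than Theorem~\ref{thm:ar} states: they place the polynomial factor between $n^{-4}$ and $n^{-3}$. Our argument does not recover this refinement, and it leaves the exact polynomial factor for chains with corners undetermined.

\end{document}
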